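\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\tO}{\widetilde O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dispersive estimates for $\Delta^2+V$ on $\R^4$]
{A short proof of the dispersive estimates for the fourth order
Schr\"odinger equation in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^1\to L^\infty$ estimates of Green and Toprak
for $H=\Delta^2+V$ on $\R^4$, covering every kind of zero energy obstruction.
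The kernel of the spectral density is the sum of a function of bounded
variation in the energy and a term governed by one finite matrix. For the most
singular obstructions, the bound $1/\log|t|$ comes from the Laurent series of a
real rational function. The argument lowers the decay required of $V$ for the
higher resonances from $\la x\ra^{-12-}$ to $\la x\ra^{-8-}$, and removes the
spatial weights from the finite rank approximation. It also recovers the
weighted $t^{-1}(\log t)^{-2}$ bound in the regular case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time decay of solutions to
\[
 i\psi_t=H\psi,\qquad H=\Delta^2+V,\qquad x\in\R^4,
\]
where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$, with
$\la x\ra=(1+|x|^2)^{1/2}$. Fourth order dispersion of this type appears in
models from nonlinear optics, \cite{KS}. When $V=0$ the propagator maps $L^1$
to $L^\infty$ with norm $O(|t|^{-1})$, \cite{BKS}. For $V\ne0$ one projects onto
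the absolutely continuous subspace, and the rate then depends on the resonances
and eigenfunctions of $H$ at zero energy.

Feng, Soffer and Yao \cite{FSY} treated dimensions $d=3$ and $d>4$ with no such
obstruction. Dimension four was settled by Green and Toprak \cite{GT}, who built
on the analysis of $-\Delta+V$ in the plane in \cite{JN,Sc,EG1,EG2}. Our aim is
a simpler proof of their main theorem, which we obtain in the following form.
The kinds of resonance are theirs, and are recalled in
Definition~\ref{def:res}.

\begin{theorem}\label{thm:main}
Let $V$ be real with $|V(x)|\les\la x\ra^{-\beta}$, and assume that $H$ has no
positive eigenvalues. The following hold for all $t\neq0$.
\begin{enumerate}[i)]
\item If $\beta>4$ and zero is regular, then
$\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-1}$.
\item The same bound holds if $\beta>4$ and there is a resonance of the first
kind.
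\item If $\beta>8$ and there is a resonance of the second kind, there are finite
rank operators $F_t$ such that
\[
 \|F_t\|_{L^1\to L^\infty}\les\la t\ra^{-\frac12},\qquad
 \|e^{-itH}P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les|t|^{-1}.
\]
In particular,
$\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-1}+\la t\ra^{-\frac12}$.
\item If $\beta>8$ and there is a resonance of the third or fourth kind, then
\[
 \|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les\frac1{|t|}+\frac1{\log(2+|t|)}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{GT}, where the absence of positive eigenvalues
is a standing assumption. There iii) and iv) require $\beta>12$, and the
remainder in iii) is estimated with weights $\la x\ra^{2+}$ on both sides. The
same formulas give the weighted bound \cite[Theorem~1.2]{GT}.

\begin{theorem}\label{thm:wtd}
In case i) of Theorem~\ref{thm:main} one has, for $t>2$,
\[
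 \big|[e^{-itH}P_{ac}(H)](x,y)\big|\les
 \frac{\log^2(2+|x|)\,\log^2(2+|y|)}{t\log^2t}.
\]
\end{theorem}

The proof in \cite{GT} expands the resolvent separately in five cases, through
as many as four nested applications of the inversion lemma of Jensen and Nenciu
\cite{JN}, and estimates the resulting terms one at a time. Large energies are
handled by a Born expansion and the limiting absorption principle of
\cite{FSY}. Galtbayar and Yajima \cite{GY}, and Cheng, Soffer, Wu and Yao
\cite{CSWY}, have since returned to this threshold in order to bound the wave
operators on $L^p$. Those results assume faster decay and do not reach
$p=\infty$. We know of no other proof of the $L^1\to L^\infty$ bounds. For
dimensions three and two, see \cite{EGT} and \cite{WY}.

Our starting point is the usual one. Put $v=|V|^{1/2}$, and let $U=1$ where
$V\geq0$ and $U=-1$ elsewhere. Throughout, $(f_1,f_2)=\int f_1f_2$ is the
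\emph{bilinear} pairing. The free resolvent
$R_0(\lambda^4)=(\Delta^2-\lambda^4)^{-1}$ has a kernel of the form
$k(\lambda|x-y|)$, where for $\lambda>0$ we take the boundary value at
$\lambda^4+i0$. Define
\[
 r_x(\lambda)=v\,k(\lambda|x-\cdot|)\in L^2,\qquad
 M(\lambda)=U+vR_0(\lambda^4)v .
\]
By the symmetric resolvent identity and Stone's formula, the kernel of
$e^{-itH}P_{ac}(H)$ is
\begin{equation}\label{stone}
 \cK_t(x,y)=\frac4\pi\int_0^\infty e^{-it\lambda^4}\lambda^3\rho\,d\lambda,
 \qquad \rho=\im\big[k(\lambda|x-y|)-(r_x,M^{-1}r_y)\big].
\end{equation}
We justify this in Section~\ref{sec:large}. Any part of $\rho$ that has bounded
variation in $\lambda$, uniformly in $x$ and $y$, contributes $O(|t|^{-1})$.

Two observations replace the case by case expansions. First, once a single
finite rank projection is added to $M$, an exact identity for the imaginary part
reduces $\rho$ to one explicit scalar function, see \eqref{rho0}. This proves i)
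and ii) together. In the other cases it leaves only a finite matrix
$B(\lambda)$ to be inverted. Second, in case iv) there is no need to compute
$B^{-1}$. To leading order, $\lambda^4B^{-1}$ is a real rational function of
$\log\lambda-i\pi/4$, and a positivity property at negative energies shows that
this function is bounded at infinity. Its imaginary part is therefore
$O(|\log\lambda|^{-2})$. We never separate the third kind from the fourth or
classify the solutions of $H\psi=0$, and we need no absolute boundedness of
operators. Apart from textbook analysis, we quote only the formula for the
resolvent of $-\Delta$ and the expansions of the Bessel function $K_1$.

Several ingredients are borrowed. Adding a projection to $M$ is the device of
\cite{JN}, and the comparison of $k(\lambda|x-z|)$ with $k(\lambda\la x\ra)$ is
from Schlag \cite{Sc}. The identity \eqref{imid} is a form of the factorization
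of the spectral density in stationary scattering theory, and
Lemma~\ref{lem:agmon} is Agmon's argument, \cite{Ag}. Rational functions of
$\log\lambda$ occur in the threshold expansions of Vainberg \cite{Va}, see also
Christiansen and Datchev \cite{CD}. Rescaling blocks by powers of $\lambda$
before inverting is used in \cite{CHHZ}. The Fourier computation in
Lemma~\ref{lem:pos} is the one that \cite{EG1,GT} apply on the zero eigenspace.
The H\"older estimate that completes Theorem~\ref{thm:wtd} follows
\cite{EG2,GT}.

Section~\ref{sec:free} collects facts about the free kernel, and
Section~\ref{sec:exp} splits $\rho$ near zero into a regular and a singular
part. These are estimated in Sections~\ref{sec:reg} and \ref{sec:sing}.
Section~\ref{sec:large} treats the remaining energies and finishes the proofs.

\section{The free evolution}\label{sec:free}

Let $\lambda_1>0$ be a small constant depending on $V$, and put
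$\ell=|\log\lambda|$. For a scalar, vector or operator valued $C^1$ function we
write $\Phi=\tO(\gamma)$ if
\[
 \|\Phi(\lambda)\|+|\lambda|\,\|\Phi'(\lambda)\|\les\gamma(\lambda).
\]
The range is $0<\lambda\le\lambda_1$ unless another is stated. \emph{All
estimates are uniform in $x$ and $y$.} The symbol $\lambda^{a+}$ stands for
$\lambda^{a+\epsilon}$ with some $\epsilon>0$ that may decrease from line to
line, so that it absorbs powers of $\ell$. Such bounds may be multiplied. By a
Neumann series, after decreasing $\lambda_1$,
\begin{equation}\label{neumann}
 \Phi^{-1}=\tO(\ell)\quad\Longrightarrow\quad
 \big(\Phi+\tO(\lambda^{0+})\big)^{-1}=\Phi^{-1}+\tO(\lambda^{0+}).
\end{equation}
We also use the norm $\|\Phi\|_{BV(I)}=\sup_I\|\Phi\|+\int_I\|\Phi'\|$. It is
submultiplicative, and it is dilation invariant when $I=(0,\infty)$. Terms that
are $\tO(\lambda^{0+})$ are bounded in $BV(0,\lambda_1)$.

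Let $\Sigma=\{s\ne0:0\le\arg s\le\pi/4\}$. For $\operatorname{Re}m>0$ the kernel
of $(-\Delta+m^2)^{-1}$ on $\R^4$ is $mK_1(mr)/(4\pi^2r)$, $r=|x-y|$. Since
$2\lambda^2R_0(\lambda^4)=(-\Delta-\lambda^2)^{-1}-(-\Delta+\lambda^2)^{-1}$, the
kernel of $R_0(\lambda^4)$ for $\lambda\in\Sigma$ is $k(\lambda r)$, where
\[
 k(s)=-\frac{iK_1(-is)+K_1(s)}{8\pi^2s}.
\]
The series for $K_1$, \cite[9.6.11]{AS}, gives
\begin{equation}\label{series}
 8\pi^2k(s)=-\sum_{n\text{ even}}c_ns^{2n}\Big(\log s-\frac{i\pi}4-d_n\Big)
 -\frac{i\pi}4\sum_{n\text{ odd}}c_ns^{2n},
\end{equation}
with $c_n=(4^nn!(n+1)!)^{-1}$ and $d_n\in\R$. The asymptotics
\cite[9.7.2]{AS} and Cauchy's estimates give
\begin{equation}\label{infty}
 |k(s)|+|k'(s)|+|k''(s)|\les|s|^{-\frac32},\qquad s\in\Sigma,\ |s|\geq1 .
\end{equation}
Define
\[
 g(s)=-\frac1{8\pi^2}\Big(\log s-\frac{i\pi}4-d_0\Big),\qquad
 G(r)=-\frac{\log r}{8\pi^2},\qquad E=k-g,
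\]
so that
\begin{equation}\label{split}
 k(\lambda r)=g(\lambda)+G(r)+E(\lambda r).
\end{equation}
The function $g$ is real on the ray $\arg s=\pi/4$, which corresponds to negative
energies. On $(0,\infty)$ its imaginary part is the constant $j_0=1/(32\pi)$,
and there we put $j=\im k=j_0+\im E$.

\begin{lemma}\label{lem:free}
Let $0<\theta\le1$. There are real constants $a_1\neq0$, $a_2$, $a_3$ such that,
on all of $\Sigma$, we have $k=\tO(|s|^{-1/2})$, $E=\tO(|s|^\theta)$ and
\begin{align}
 E(s)&=ia_1s^2+\tO(|s|^{2+\theta}),\label{E2}\\
 E(s)&=ia_1s^2+s^4\big(a_2g(s)+a_3\big)+\tO(|s|^{4+\theta}).\label{E4}
\end{align}
On $(0,\infty)$, the functions $j$ and $E'$ have finite $BV$ norm, the functions
$sk'$ and $sE''$ are bounded, and $E$ and $sE'$ are globally H\"older continuous
of order $\theta$.
\end{lemma}

\begin{proof}
The bounds on $\Sigma$ follow from \eqref{series} for $|s|\le1$ and from
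\eqref{infty} for $|s|\geq1$. For $s>0$ the same formulas give
$|E'|\les(1+s)^{-1}$ and $|j'|+|E''|\les(1+s)^{-3/2}$. Hence
$|E(s)-E(s')|\les\log(1+|s-s'|)$, and $sE'=sk'+1/(8\pi^2)$ is bounded and
Lipschitz. The remaining claims follow.
\end{proof}

The next lemma is the only oscillatory integral estimate needed for
Theorem~\ref{thm:main}. With $\Phi=j(\lambda|x-y|)$ it gives the free bound.

\begin{lemma}\label{lem:osc}
For any bounded interval $I\subset(0,\infty)$,
\begin{equation}\label{osc}
 \Big|\int_Ie^{-it\lambda^4}\lambda^3\Phi\,d\lambda\Big|
 \le|t|^{-1}\|\Phi\|_{BV(I)}.
\end{equation}
For $I=(0,\lambda_1)$, the integral is $O(\la t\ra^{-1/2})$ if
$\Phi=\tO(\lambda^{-2})$, and it is $O(1/\log(2+|t|))$ if
$\Phi=\tO(\lambda^{-4}\ell^{-2})$.
\end{lemma}

\begin{proof}
One integration by parts gives \eqref{osc}. Let $\gamma$ be $\lambda^{-2}$ or
$\lambda^{-4}\ell^{-2}$. Since $\lambda^3\gamma$ is integrable, we may assume
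that $\tau=|t|^{-1/4}<\lambda_1$. Since $\lambda\gamma$ is decreasing,
$\|\Phi\|_{BV(\tau,\lambda_1)}\les\gamma(\tau)$. The integral is thus at most a
constant times $\int_0^\tau\lambda^3\gamma\,d\lambda+\tau^4\gamma(\tau)$, which
has the stated size.
\end{proof}

\section{Resolvent expansions near zero energy}\label{sec:exp}

From now on $\beta>4$, and $\theta\in(0,1]$ is fixed so that
$\la\cdot\ra^\theta v\in L^2$. An operator $A$ is called symmetric if
$(Af_1,f_2)=(f_1,Af_2)$. We put $\bar Af=\overline{A\bar f}$ and
$\im A=(A-\bar A)/2i$, and call $A$ real if $\bar A=A$. We write $f\otimes f$
for the operator $\phi\mapsto(f,\phi)f$.

Let $T-U$ and $\cE(\lambda)$ be the Hilbert--Schmidt operators with kernels
$v(x)G(|x-y|)v(y)$ and $v(x)E(\lambda|x-y|)v(y)$. By \eqref{split} and
Lemma~\ref{lem:free},
\begin{equation}\label{Mexp}
 M=T+g\,v\otimes v+\cE,\qquad \cE=\tO(\lambda^{0+}).
\end{equation}
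Here and below $g$ means $g(\lambda)$. When $\beta>8$, let $W$ be the
Hilbert--Schmidt operator with kernel $a_1v(x)|x-y|^2v(y)$.

\begin{defin}\label{def:res}
Let
\begin{gather*}
 N_1=\{\phi\in L^2:(v,\phi)=0,\ T\phi\in\C v\},\qquad
 N_2=\{\phi\in N_1:T\phi=0\},\\
 N_3=\{\phi\in N_2:W\phi\perp N_2\}.
\end{gather*}
Zero is regular if $N_1=\{0\}$ and $V\not\equiv0$. Otherwise there is a
resonance. It is of the first kind if $N_2=\{0\}$, of the second kind if
$N_2\ne\{0\}=N_3$, and of the third or fourth kind if $N_3\neq\{0\}$.
\end{defin}

This is \cite[Definition~3.2]{GT}, where $N_i$ is the range of a projection
$S_i$. Indeed, if $P$ projects onto $\C v$ and $Q=1-P$, those ranges are defined
as the successive kernels of $QTQ$, $S_1TPTS_1$ and $S_2WS_2$. For
$\phi\in N_1$, the equation $S_1TPT\phi=0$ is equivalent to $PT\phi=0$, and so
to $T\phi=0$.

Let $S$ be the orthogonal projection onto $N_2$. It is real and symmetric, and
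it has finite rank because $T-U$ is compact. Moreover $Sv=0$ and $ST=TS=0$. In
cases i) and ii), $S=0$.

\begin{lemma}\label{lem:r}
We have
\[
 r_x=k(\lambda\la x\ra)\,v+q_x+e_x,
\]
where $q_x$ is real, independent of $\lambda$ and bounded in $L^2$, and
$e_x=\tO(\lambda^{0+})$. In particular $r_x=\tO(\ell)$.
\end{lemma}

\begin{proof}
By \eqref{split}, the identity holds with
\[
 q_x(z)=v(z)\,G\big(|x-z|/\la x\ra\big),\qquad
 e_x(z)=v(z)\big[E(\lambda|x-z|)-E(\lambda\la x\ra)\big].
\]
The ratio $\la x-z\ra/\la x\ra$ and its reciprocal are $O(\la z\ra)$. Hence
\[
 |q_x(z)|\les v(z)\big(1+\log\la z\ra+\mathbf 1_{|x-z|<1}\,|\log|x-z||\big),
\]
which is bounded in $L^2$. Next, $\big||x-z|-\la x\ra\big|\le1+|z|$. The
H\"older continuity of $E$ and $sE'$ therefore gives
$|e_x(z)|+|\lambda\partial_\lambda e_x(z)|\les\lambda^\theta\la z\ra^\theta v(z)$.
Finally $k(\lambda\la x\ra)=\tO(\ell)$, since $\la x\ra\geq1$ and $sk'$ is
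bounded.
\end{proof}

\begin{lemma}\label{lem:L}
For all large $|\zeta|$, the inverse $L_0(\zeta)=(T+S+\zeta\,v\otimes v)^{-1}$
exists and is a rational function of $\zeta$. There is $w\in L^2$ such that
\begin{equation}\label{L0v}
 L_0(\zeta)v=\frac w{h(\zeta)},\qquad\text{where}\quad
 h(\zeta)=1+\alpha(\zeta-i),\quad\alpha=(v,w).
\end{equation}
Furthermore, $L_0(g)=\tO(\ell)$ and $L:=(M+S)^{-1}=L_0(g)+\tO(\lambda^{0+})$.
\end{lemma}

\begin{proof}
Let $A=T+S+i\,v\otimes v$, and suppose $A\phi=0$. The imaginary part of
$(A\phi,\bar\phi)$ is $|(v,\phi)|^2$, so $(v,\phi)=0$ and $(T+S)\phi=0$.
Applying $S$ gives $S\phi=0$, and then $T\phi=0$. Thus $\phi\in N_2$ and
$\phi=S\phi=0$. Since $A-U$ is compact, $A$ is invertible. With $w=A^{-1}v$, the
formula for a rank one perturbation reads
\[
 L_0(\zeta)=A^{-1}-\frac{\zeta-i}{h(\zeta)}\,w\otimes w
 \qquad\text{whenever }h(\zeta)\neq0,
\]
and this gives \eqref{L0v}. Whether or not $\alpha$ vanishes, $1/h(g)=\tO(1)$.
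So $L_0(g)=\tO(\ell)$, and the last claim follows from \eqref{neumann} and
\eqref{Mexp}.
\end{proof}

Let $B=S-SLS$, acting on the finite dimensional space $N_2$. We will see in
Section~\ref{sec:sing} that $B$ is invertible for small $\lambda$ in cases iii)
and iv). Then $M^{-1}=L+LSB^{-1}SL$, as one checks using $ML=1-SL$ and
$LM=1-LS$. Since $L$ is symmetric, we obtain $\rho=\rho_0+\rho_1$ on
$(0,\lambda_1]$, where
\begin{equation}\label{rhosplit}
 \rho_0=j(\lambda|x-y|)-\im(r_x,Lr_y),\qquad
 \rho_1=-\im(p_x,B^{-1}p_y),\qquad p_x=SLr_x .
\end{equation}
In cases i) and ii), $\rho_1=0$.

\section{Low energy bounds for the regular part}\label{sec:reg}

\subsection{The unweighted bound}

The following holds whatever the nature of zero energy.

\begin{prop}\label{prop:reg}
If $\beta>4$, then $\|\rho_0\|_{BV(0,\lambda_1)}\les1$.
\end{prop}

We first reduce $\rho_0$ to the scalar function
\[
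 m_x(\lambda)=\frac{\alpha\,k(\lambda\la x\ra)+(w,q_x)}{h(g(\lambda))}.
\]

\begin{lemma}
We have
\begin{equation}\label{rho0}
 \rho_0=j(\lambda|x-y|)-m_x\,j(\lambda\la y\ra)-j(\lambda\la x\ra)\,\bar m_y
 +j_0\,m_x\bar m_y+\tO(\lambda^{0+}).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_x=Lr_x=\tO(\ell^2)$. By the symmetry of $L$ and $M+S$, and since $S$ is
real,
\begin{align*}
 2i\im(r_x,Lr_y)&=(u_x,r_y)-(\bar r_x,\bar u_y),\\
 2i\,(u_x,(\im M)\bar u_y)&=(r_x,\bar u_y)-(u_x,\bar r_y).
\end{align*}
Adding these lines gives
\begin{equation}\label{imid}
 \im(r_x,Lr_y)=(u_x,\im r_y)+(\im r_x,\bar u_y)-(u_x,(\im M)\bar u_y).
\end{equation}
By Lemma~\ref{lem:r} and \eqref{Mexp},
\[
 \im r_x=j(\lambda\la x\ra)v+\tO(\lambda^{0+}),\qquad
 \im M=j_0\,v\otimes v+\tO(\lambda^{0+}).
\]
So, up to $\tO(\lambda^{0+})$, the vectors $u_x$ and $u_y$ enter \eqref{imid}
only through their pairings with $v$. By Lemmas~\ref{lem:r} and \ref{lem:L},
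$(v,u_x)=(Lv,r_x)=m_x+\tO(\lambda^{0+})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Since $j\in BV(0,\infty)$, it suffices by \eqref{rho0} to bound $m_x$ in
$BV(0,\lambda_1)$. If $\alpha=0$, then $m_x=(w,q_x)$ is bounded and independent
of $\lambda$.

Let $\alpha\neq0$. Then $1/h(g)=O(\ell^{-1})$ has derivative
$O(\lambda^{-1}\ell^{-2})$, so
$\|1/h(g)\|_{BV(0,\delta)}\les1/|\log\delta|$ for $\delta\le\lambda_1$. This
bounds $m_x$ in $BV(\lambda_1/\la x\ra,\lambda_1)$, because
$k\in BV(\lambda_1,\infty)$ by \eqref{infty}. For smaller $\lambda$ we use
\eqref{split} to write
\[
 1-m_x=\frac{1-i\alpha-\alpha G(\la x\ra)-(w,q_x)-\alpha E(\lambda\la x\ra)}{h(g)} .
\]
As $E\in BV(0,1)$, it follows that
\begin{equation}\label{1-m}
 \|1-m_x\|_{BV(0,\delta)}\les\frac{\log(2+|x|)}{|\log\delta|},
 \qquad0<\delta\le\lambda_1/\la x\ra .
\end{equation}
The right side is bounded when $\delta=\lambda_1/\la x\ra$.
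\end{proof}

\subsection{The weighted bound}

The next estimate is used only for Theorem~\ref{thm:wtd}.

\begin{prop}\label{prop:wtd}
Let zero be regular. If $0<\delta\le\lambda_1^2$ and
$\la x\ra,\la y\ra\le\delta^{-1/2}$, then
\[
 \|\rho\|_{BV(0,\delta)}\les\frac{\log(2+|x|)\log(2+|y|)}{\log^2\delta}.
\]
\end{prop}

\begin{proof}
Here $S=0$ and $\rho=\rho_0$. Also $\alpha\neq0$, for otherwise $Tw=v$ and $w$
would be a nonzero element of $N_1$. For $\lambda<\delta$ the three arguments of
$j$ in \eqref{rho0} are at most $2\lambda^{1/2}$, and $j(s)=j_0+\tO(s)$. Hence
$\rho=j_0(1-m_x)(1-\bar m_y)+\tO(\lambda^{0+})$ on $(0,\delta)$. Now apply
\eqref{1-m}.
\end{proof}

\section{Low energy bounds for the singular part}\label{sec:sing}

In this section $\beta>8$ and $S\neq0$. We estimate
\[
 \cK^1_t(x,y)=\frac4\pi\int_0^{\lambda_1}e^{-it\lambda^4}\lambda^3\rho_1\,d\lambda .
\]
By \eqref{Mexp}, $S(M+S)=S+S\cE$. Hence $SL=S-S\cE L$, and likewise
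$LS=S-L\cE S$. Together with \eqref{E2}, this gives
\begin{equation}\label{B}
 B=S\cE S-S\cE L\cE S,\qquad \cE=i\lambda^2W+\tO(\lambda^{2+}).
\end{equation}

\begin{lemma}\label{lem:p}
We have $p_x=Sq_x+\lambda b_x$, where $b_x=\tO(1)$ and
$\|b_x\|_{BV(0,\lambda_1)}\les1$.
\end{lemma}

\begin{proof}
Since $Sv=0$, we have $p_x=Sr_x-S\cE Lr_x=Sq_x+Se_x+\tO(\lambda^2\ell^2)$. For
$\phi\in N_2$,
\[
 \lambda^{-1}(e_x,\phi)=\int_{\R^4}v(z)\phi(z)
 \int_{\la x\ra}^{|x-z|}E'(\lambda\tau)\,d\tau\,dz .
\]
By Lemma~\ref{lem:free}, $\lambda\mapsto E'(\lambda\tau)$ is $\tO(1)$ and bounded
in $BV$, uniformly in $\tau$. The inner interval has length at most $1+|z|$, and
$\la\cdot\ra v\phi\in L^1$. Letting $\phi$ run through a basis of $N_2$ proves
the claim.
\end{proof}

\subsection{Resonance of the second kind}

\begin{prop}\label{prop:2}
If $N_3=\{0\}$, then $\cK^1_t(x,y)=F_t(x,y)+O(|t|^{-1})$, where $F_t$ has finite
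rank and $|F_t(x,y)|\les\la t\ra^{-1/2}$.
\end{prop}

\begin{proof}
By assumption $SWS$ is invertible on $N_2$. So \eqref{B} and \eqref{neumann}
show that $B$ is invertible, with
$\lambda^2B^{-1}=(iSWS)^{-1}+\tO(\lambda^{0+})$. By Lemma~\ref{lem:p},
\[
 \rho_1=-\im\big[(Sq_x,B^{-1}p_y)+\lambda(b_x,B^{-1}Sq_y)\big]
 -\im(b_x,\lambda^2B^{-1}b_y).
\]
The last term is bounded in $BV(0,\lambda_1)$ and contributes $O(|t|^{-1})$. Let
$F_t$ be the contribution of the first term. That term is $\tO(\lambda^{-2})$, so
$|F_t(x,y)|\les\la t\ra^{-1/2}$ by Lemma~\ref{lem:osc}. In a real orthonormal
basis $\{\phi_n\}$ of $N_2$ we have $Sq_x=\sum_n\psi_n(x)\phi_n$, where
$\psi_n(x)=(q_x,\phi_n)$ is real, bounded and independent of $\lambda$. Thus
\[
 F_t(x,y)=\sum_n\big[\psi_n(x)f_{n,t}(y)+\tilde f_{n,t}(x)\psi_n(y)\big]
\]
for some bounded functions $f_{n,t}$ and $\tilde f_{n,t}$. Its rank is at most
$2\dim N_2$.
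\end{proof}

\subsection{Resonances of the third and fourth kind}

\begin{prop}\label{prop:3}
If $N_3\neq\{0\}$, then $|\cK_t^1(x,y)|\les1/\log(2+|t|)$.
\end{prop}

We need one more term of $B$. For $\phi\in N_2$, the equations $T\phi=0$ and
$(v,\phi)=0$ give $\phi(x)=-U(x)v(x)(q_x,\phi)$. Hence $|\phi|\les v$. It follows
that $\phi\mapsto v\phi$ is injective on $N_2$, and that
$\la\cdot\ra^{4+}v\phi\in L^1$ because $\beta>8$. We may therefore integrate
\eqref{E4}, with $s=\lambda|x-y|$ and a small exponent $\theta$, against
$(v\phi)(x)(v\phi')(y)$ for $\phi,\phi'\in N_2$. The result is
\begin{equation}\label{SES}
 S\cE S=i\lambda^2SWS+\lambda^4(gX+Y)+\tO(|\lambda|^{4+}),
 \qquad\lambda\in\Sigma,\ |\lambda|\le\lambda_1,
\end{equation}
where $X$ and $Y$ are real symmetric operators on $N_2$, independent of
$\lambda$. By \eqref{B} and Lemma~\ref{lem:L}, for $0<\lambda\le\lambda_1$,
\begin{equation}\label{Bexp}
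 B=i\lambda^2SWS+\lambda^4C(g)+\tO(\lambda^{4+}),\qquad
 C(\zeta)=\zeta X+Y+SWL_0(\zeta)WS .
\end{equation}
The matrix $C(\zeta)$ is rational in $\zeta$, it is real and symmetric for large
real $\zeta$, and $C(g)=\tO(\ell)$. Let $\Pi$ be the orthogonal projection onto
$N_3$, the kernel of $SWS$ in $N_2$. It is real.

\begin{lemma}\label{lem:pos}
There is $c>0$ such that $\Pi C(\zeta)\Pi\geq c\,\Pi$ for all large $\zeta>0$.
\end{lemma}

\begin{proof}
Let $\phi\in N_3$ be real with $\|\phi\|=1$, and put $f=v\phi$. All limits below
are uniform in $\phi$, as $N_3$ is finite dimensional. Since $\int f=0$, we have
$0=(W\phi,\phi)=-2a_1|\int xf\,dx|^2$. So the first moments of $f$ vanish too,
and $W\phi$ is a multiple of $v$. By \eqref{L0v},
\begin{equation}\label{schur}
 (WL_0(\zeta)W\phi,\phi)=O\big(|\alpha/h(\zeta)|\big)\to0
 \qquad\text{as }\zeta\to\infty .
\end{equation}

Now take $\lambda=\kappa e^{i\pi/4}$ with $\kappa\downarrow0$. Then
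$\lambda^4=-\kappa^4$, and $\zeta=g(\lambda)$ runs through all large positive
numbers. By \eqref{Mexp} and Plancherel's theorem,
\[
 (\cE\phi,\phi)=(M\phi,\phi)
 =(U\phi,\phi)+\int\frac{|\hat f(\xi)|^2}{|\xi|^4+\kappa^4}\,d\xi .
\]
The left side tends to zero with $\kappa$, so
$(U\phi,\phi)=-\int|\xi|^{-4}|\hat f|^2\,d\xi$ by monotone convergence. Using
\eqref{SES}, we conclude that
\[
 \big((\zeta X+Y)\phi,\phi\big)+o(1)=\frac{(\cE\phi,\phi)}{-\kappa^4}
 =\int\frac{|\hat f|^2\,d\xi}{|\xi|^4(|\xi|^4+\kappa^4)}
 \geq\int\frac{|\hat f|^2\,d\xi}{(1+|\xi|^4)^2}.
\]
The last integral is positive because $f\neq0$, and by compactness it is bounded
below independently of $\phi$. Adding \eqref{schur} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:3}]
Let $Z(\zeta)$ be the inverse of $\Pi C(\zeta)\Pi$ on $N_3$, extended by zero to
$N_2\ominus N_3$. By Lemma~\ref{lem:pos} it exists, is real and stays bounded as
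$\zeta\to+\infty$. By Cramer's rule it is rational. It therefore has no pole at
infinity, and
\[
 Z(\zeta)=Z_0+Z_1\zeta^{-1}+Z_2\zeta^{-2}+\cdots
\]
for all large complex $\zeta$, with real coefficients. For $\lambda>0$ we have
$\im(1/g)=-j_0|g|^{-2}$. Hence
\begin{equation}\label{Z}
 Z(g)=\tO(1),\qquad\im Z(g)=\tO(\ell^{-2}).
\end{equation}

Put $D=\lambda^{-1}(S-\Pi)+\lambda^{-2}\Pi$. By \eqref{Bexp},
\[
 DBD=iSWS+\Pi C(g)\Pi+\tO(\lambda^{0+}).
\]
The main term is block diagonal on $(N_2\ominus N_3)\oplus N_3$, with inverse
$(iSWS)^{-1}\oplus Z(g)=\tO(1)$. By \eqref{neumann}, $B$ is invertible and
\[
 B^{-1}=D(DBD)^{-1}D=\lambda^{-4}\big[Z(g)+\tO(\lambda^{0+})\big].
\]
Since $Sq_x$ is real, Lemma~\ref{lem:p} and \eqref{Z} yield
\[
 \rho_1=-\lambda^{-4}\big[(Sq_x,(\im Z(g))Sq_y)+\tO(\lambda^{0+})\big]
 =\tO(\lambda^{-4}\ell^{-2}).
\]
Lemma~\ref{lem:osc} completes the proof.
\end{proof}

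\section{The perturbed evolution away from zero energy}\label{sec:large}

\begin{prop}\label{prop:large}
Let $\beta>4$, and assume that $H$ has no positive eigenvalues. Then
$\|\rho\|_{BV(\lambda_1,\infty)}\les1$. If $x\neq y$, then $\rho\to0$ as
$\lambda\to\infty$.
\end{prop}

Since $k=\tO(|s|^{-1/2})$ and $\sup_x\int|V(z)|\,|x-z|^{-1}dz<\infty$, we have
\begin{equation}\label{high}
 r_x=\tO(|\lambda|^{-\frac12}),\qquad M-U=\tO(|\lambda|^{-\frac12})
 \qquad\text{on all of }\Sigma,
\end{equation}
in the $L^2$ and Hilbert--Schmidt norms respectively. In particular $r_x$ and $M$
are continuous on $\Sigma$.

\begin{lemma}\label{lem:agmon}
Under the assumptions of Proposition~\ref{prop:large}, $M(\lambda)$ is invertible
for every $\lambda>0$.
\end{lemma}

\begin{proof}
As $M-U$ is compact, it suffices to prove injectivity. Let $M(\lambda)\phi=0$ and
$f=v\phi$. Then $\la\cdot\ra^{2+}f\in L^2$, so $\hat f$ is continuous and lies in
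$H^1(\R^4)$. We have
\[
 0=\im(M\phi,\bar\phi)
 =\lim_{\epsilon\downarrow0}\int\frac{\epsilon\,|\hat f(\xi)|^2\,d\xi}
 {(|\xi|^4-\lambda^4)^2+\epsilon^2}
 =\frac\pi4\int_{\mathbb S^3}|\hat f(\lambda\omega)|^2\,d\omega .
\]
So $\hat f$ vanishes on the sphere $|\xi|=\lambda$, and Hardy's inequality in the
radial variable gives $\hat f/(|\xi|-\lambda)\in L^2$. Hence
$\hat\psi=-\hat f/(|\xi|^4-\lambda^4)$ defines $\psi\in H^4(\R^4)$, and
$R_0(\lambda^4+i\epsilon)f\to-\psi$ in $L^2$ by dominated convergence. The
equation $M\phi=0$ now reads $\phi=Uv\psi$. Thus
$(\Delta^2-\lambda^4)\psi=-f=-V\psi$, which forces $\psi=0$ and $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
The inverse $M^{-1}$ is continuous on $[\lambda_1,\infty)$ and tends to $U$, so
it is bounded there. By \eqref{high} and $(M^{-1})'=-M^{-1}M'M^{-1}$, the function
$(r_x,M^{-1}r_y)$ is $O(\lambda^{-1})$ with derivative $O(\lambda^{-2})$. The
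other term of $\rho$ is $j(\lambda|x-y|)$, and $j\in BV(0,\infty)$ vanishes at
infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first justify \eqref{stone}. For nonreal $\lambda\in\Sigma$ near a point of
$(0,\infty)$, the operator $M$ is invertible and
$(H-\lambda^4)^{-1}=R_0-R_0vM^{-1}vR_0$ has kernel
$k(\lambda|x-y|)-(r_x,M^{-1}r_y)$. Tested against functions in $C_c(\R^4)$, this
is continuous up to $\lambda>0$. By Stone's formula the spectrum in $(0,\infty)$
is purely absolutely continuous, with density $\rho/\pi$ at energy $\lambda^4$.
The negative spectrum is discrete by Weyl's theorem. So $P_{ac}(H)$ is the strong
limit of the spectral projections of $(a^4,b^4)$ as $a\to0$ and $b\to\infty$. The
bounds on $\rho$ proved above, with \eqref{osc}, show that the integrals over
$(a,b)$ in \eqref{stone} converge boundedly for $x\neq y$ and fixed $t\neq0$.
This proves \eqref{stone}.

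By \eqref{osc} and Propositions~\ref{prop:reg} and \ref{prop:large},
\[
 \cK_t(x,y)=\cK^1_t(x,y)+O(|t|^{-1}),
\]
where $\cK_t^1=0$ if $S=0$. This gives i) and ii).
Propositions~\ref{prop:2} and \ref{prop:3} give iii) and iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wtd}]
Let $\delta=t^{-\eta}$, where $\eta>0$ is a small constant chosen below. By
Theorem~\ref{thm:main} i), we may assume that $t$ is large. We may also assume
that $\la x\ra,\la y\ra\le\delta^{-1/2}$, since otherwise the numerator in the
claimed bound is $\gtrsim\log^2t$. For $x\neq y$, integration by parts in
\eqref{stone} gives
\[
 t\,|\cK_t(x,y)|\les\|\rho\|_{BV(0,\delta)}+|J|,\qquad
 J=\int_\delta^\infty e^{-it\lambda^4}\rho'\,d\lambda .
\]
In view of Proposition~\ref{prop:wtd}, it suffices to bound $J$ by a negative
power of $t$.

The function $\sigma(\lambda)=\lambda\rho'(\lambda)$ is the imaginary part of
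\[
 \lambda\partial_\lambda\big[k(\lambda|x-y|)\big]-(\lambda r_x',M^{-1}r_y)
 -(r_x,M^{-1}\lambda r_y')+(r_x,M^{-1}\lambda M'M^{-1}r_y).
\]
Recall that $sk'$ is bounded and $\theta$-H\"older, and that
$\la\cdot\ra^\theta v\in L^2$. So the first term and the factors $\lambda r_x'$,
$\lambda r_y'$, $\lambda M'$ are bounded, and are $\theta$-H\"older in $\lambda$
with constant $O(\delta^{-1})$. On $[\delta,\infty)$ the factors $r_x$, $r_y$,
$M^{-1}$ and their derivatives are $O(\delta^{-2})$, by Lemmas~\ref{lem:r} and
\ref{lem:L} and the proof of Proposition~\ref{prop:large}. Hence the supremum and
the $\theta$-H\"older constant of $\sigma$ on $[\delta,\infty)$ are
$O(\delta^{-n})$ for an absolute constant $n$.

Put $\varphi(\mu)=\sigma(\mu^{1/4})/(4\mu)$ for $\mu\geq\delta^4$, and
$\varphi=0$ otherwise. Then $\varphi\in L^1(\R)$ and
$J=\int e^{-it\mu}\varphi\,d\mu$. A shift by $\pi/t$ reverses the sign of the
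exponential, so
\begin{align*}
 2|J|&\le\int_\R|\varphi(\mu+\pi/t)-\varphi(\mu)|\,d\mu\\
 &\les\delta^{-n}\Big(\frac1{t\delta^4}+\int_{\delta^4}^\infty
 \Big[\frac{t^{-\theta}}{\mu^{1+3\theta/4}}+\frac1{t\mu^2}\Big]d\mu\Big)
 \les\delta^{-n-4}\,t^{-\theta}.
\end{align*}
The choice $\eta=\theta/(2n+8)$ gives $|J|\les t^{-\theta/2}$.
\end{proof}

\end{document}
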